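# Beyond Exponential Marks: First-Passage Times of Renewal Shot Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit results for the first-passage time (FPT) $T_b$ of shot noise with general renewal arrivals have so far required exponential impulse sizes, or marks. We remove this restriction. For any interarrival law of finite mean $1/r$, and any marks with a tail proportional to $x^{a-1}e^{-\lambda x}$, $a>0$, we prove that $r\langle T_b\rangle\sim\sum_n b^n/\langle Y^n\rangle$ as the threshold $b$ grows. Here $Y$ is the stationary signal just after an impulse, and its moments are explicit. The FPT becomes exponentially distributed. The single-impulse Arrhenius law holds if and only if the interarrival time $\tau$ satisfies $\langle\tau^{-a}\rangle<\infty$, so even refractory arrivals can accelerate crossings by a stretched-exponential factor. For phase-type marks, which are dense among all mark laws, we also obtain the Laplace transform of the full FPT distribution exactly at every finite threshold.

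---

Many systems respond when an accumulated signal reaches a threshold. A neuron fires when synaptic inputs outrun the leak of its membrane [1], and a cell can change state when bursts of gene expression outrun degradation [2]. The response time depends on both the timing and the sizes of the inputs. The timing need not be Poissonian, and the sizes need not be exponential: an input built from several quanta, for instance, has a peaked size distribution.

A standard model for such signals is renewal shot noise,

$$X(t)=X(0)e^{-\gamma t}+\sum_{t_i\le t}A_i\,e^{-\gamma(t-t_i)},\qquad t_i=\tau_1+\dots+\tau_i .\tag{1}$$

The marks $A_i\ge0$ and the gaps $\tau_i>0$ are two independent i.i.d. sequences. We write $\hat w(s)=\langle e^{-s\tau}\rangle$ and $r=1/\langle\tau\rangle>0$, and study $T_b=\inf\{t:X(t)>b\}$.

Exact transforms of $T_b$ are known for Poisson arrivals [3,4], and periodic arrivals with phase-type marks lead to the autoregressive problem of Ref. [5]. For general arrivals and exponential marks, Brémont [6] obtained a product formula for the mean FPT (MFPT) at large $b$, and regarded other marks as out of reach. Wang and Zhang [7] then found the exact MFPT at finite $b$. They also showed that the product formula needs a correction for strongly bursty arrivals. Both works rely on the memoryless property of exponential marks, and the finite-threshold formula of Ref. [7] concerns only the mean.

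In this Letter, we prove a sharp MFPT formula for arbitrary renewal arrivals and all marks with a gamma-like tail, Eq. (3). We also give the full FPT law at finite threshold for all phase-type marks, Eq. (10). Complete proofs are in the Supplementary Material (SM).

***Main result.*** Assume that, for some $a,\lambda,C>0$,

$$\mathbb P(A>x)\sim\frac{C}{\Gamma(a)}(\lambda x)^{a-1}e^{-\lambda x},\qquad x\to\infty,\tag{2}$$

where $\sim$ means that the ratio tends to one. This class contains Gamma laws of every shape $a$ (with $C=1$) and all phase-type laws [8]. Neither $A$ nor $\tau$ needs a density. Let $Y$ be the stationary value of the signal just after an impulse, so that $Y\overset{d}{=}A+e^{-\gamma\tau}Y$.

**Theorem 1.** *Assume (2) and $0\le X(0)\le(1-\varepsilon)b$ for a fixed $\varepsilon>0$. As $b\to\infty$,*

$$\boxed{\;r\langle T_b\rangle\;\sim\;\sum_{n=0}^\infty\frac{b^n}{\langle Y^n\rangle}\;\sim\;\sqrt{2\pi\lambda b}\;\max_{n\ge0}\frac{b^n}{\langle Y^n\rangle}\;}\tag{3}$$

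*and $\mathbb P(T_b>t\langle T_b\rangle)\to e^{-t}$ for every $t\ge0$.*

Equation (3) contains no undetermined constant. Set $u_n=\lambda^n\langle Y^n\rangle/n!$, $\varphi_n=\lambda^n\langle A^n\rangle/n!$ and $\hat w_n=\hat w(n\gamma)$. The binomial theorem gives $u_0=1$ and

$$(1-\hat w_n)\,u_n=\sum_{j=0}^{n-1}\varphi_{n-j}\,\hat w_j\,u_j,\qquad n\ge1.\tag{4}$$

Iterating gives the analogue, at arrival times, of the moment formula of Ref. [6]:

$$u_n=\frac1{\hat w_n}\sum_{0=n_0<n_1<\dots<n_k=n}\ \prod_{i=1}^k\frac{\varphi_{n_i-n_{i-1}}\,\hat w_{n_i}}{1-\hat w_{n_i}} .\tag{5}$$

Points (i)–(iv) below follow from Theorem 1 and its proof. Point (v) treats finite thresholds.

(i) *Exponential marks.* Here $\varphi_n=1$ and $1/u_n=\prod_{m=1}^n(1-\hat w_m)$. The series in (3) is then $e^{\lambda b}$ times a Poisson average of the product of Ref. [6], in agreement with Ref. [7].

(ii) *When one impulse suffices.* Waiting for a single mark larger than $b$ takes a mean time $1/[r\,\mathbb P(A>b)]$. Define the acceleration due to accumulation by $F(b)=1/[r\langle T_b\rangle\,\mathbb P(A>b)]$. Then

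$$\lim_{b\to\infty}F(b)=\begin{cases}B=\sum_{n\ge0}\hat w_nu_n<\infty,&\langle\tau^{-a}\rangle<\infty,\\ \infty,&\langle\tau^{-a}\rangle=\infty.\end{cases}\tag{6}$$

(iii) *Scaling regimes.* Suppose that $\mathbb P(\tau\le t)\sim ct^\kappa/\kappa$ as $t\to0$, as for a density $w(t)\sim ct^{\kappa-1}$. Put $g=Cc\,\Gamma(\kappa)\gamma^{-\kappa}$. Then

$$\ln F(b)\sim\begin{cases}\dfrac{g^{1/a}}{1-\kappa/a}\,(\lambda b)^{1-\kappa/a},&\kappa<a,\\[8pt](\zeta-a)\ln(\lambda b),&\kappa=a,\\[4pt]\ln B,&\kappa>a,\end{cases}\tag{7}$$

where $\zeta>a$ is the unique root of

$$\Gamma(\zeta)=g\,\Gamma(\zeta-a).\tag{8}$$

The transition at $\kappa=1$ found in Ref. [6] is thus the case $a=1$ of a transition at $\kappa=a$. Refractory arrivals ($\kappa>1$) give a stretched-exponential acceleration whenever $a>\kappa$. Bursty arrivals ($\kappa<1$) give only a constant factor whenever $a<\kappa$. At the transition, the exponent is in general nonlinear in $g$. For example, if marks and gaps are both Gamma distributed with shape 2, then $\zeta-a=\tfrac12\big(\sqrt{1+16r^2/\gamma^2}-1\big)$.

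(iv) *Single-index approximation.* The direct extension of the product formula of Ref. [6] would be $r\langle T_b\rangle\approx e^n/u_n$ at $\lambda b=n$. Under the assumption of (iii),

$$\lim_{n\to\infty}\frac{r\langle T_{n/\lambda}\rangle}{e^n/u_n}=\begin{cases}1,&\kappa>a/2,\\ \exp(g^{2/a}/2),&\kappa=a/2,\\ \infty,&\kappa<a/2.\end{cases}\tag{9}$$

For exponential marks this is the crossover of Ref. [7]. Equation (3) holds in all three cases.

(v) *Full distribution at finite threshold.* A phase-type mark is the absorption time of a finite Markov chain, so $\mathbb P(A>x)=\boldsymbol\alpha e^{\mathbf Sx}\mathbf 1$. Here $\boldsymbol\alpha$ is a probability row vector, $\mathbf S$ is the subgenerator, and $\mathbf 1$ is a column of ones. These laws are weakly dense among all laws on $[0,\infty)$ [9]. Define

$$\mathbf v=-\mathbf S\mathbf 1,\qquad \mathbf K_m=-\mathbf S-\hat w(s+m\gamma)\,\mathbf v\boldsymbol\alpha,\qquad\boldsymbol\Phi_s(z)=\sum_{n\ge0}\frac{z^n}{n!}\,\mathbf K_{n-1}\cdots\mathbf K_0,$$

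with empty products equal to the identity.

**Theorem 2.** *For phase-type marks, any gap law (even of infinite mean), $0\le X(0)\le b$ and $\operatorname{Re}s\ge0$, the matrix $\boldsymbol\Phi_s(b)$ is invertible and*

$$\langle e^{-sT_b}\rangle=\boldsymbol\alpha\Big[\sum_{n\ge0}\hat w(s+n\gamma)\frac{X(0)^n}{n!}\,\mathbf K_{n-1}\cdots\mathbf K_0\Big]\boldsymbol\Phi_s(b)^{-1}\mathbf 1 .\tag{10}$$

*For $X(0)=0$ and $r>0$, with all matrices taken at $s=0$,*

$$r\langle T_b\rangle=1+\boldsymbol\alpha\,\boldsymbol\Phi_0(b)^{-1}\sum_{n\ge1}\frac{b^n}{n!}\,\mathbf K_{n-1}\cdots\mathbf K_1\,\mathbf v .\tag{11}$$

For exponential marks, Eq. (11) is the series of Ref. [7]. Even in that case Eq. (10) gives more, namely the whole distribution, which Ref. [6] listed as open. For $X(0)=0$ it reads

$$\langle e^{-sT_b}\rangle=\hat w(s)\Big/\sum_{n\ge0}\frac{(\lambda b)^n}{n!}\prod_{m=0}^{n-1}\big[1-\hat w(s+m\gamma)\big].\tag{12}$$

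***Derivation of (3).*** The variable $Y$ is known in probability as a perpetuity, and we need its tail $G(y)=\mathbb P(Y>y)$. For exponential marks, $Y$ is an exponential functional of a subordinator, and sharp asymptotics are available [10]. Ref. [7] uses this link. For gamma-like marks, Refs. [11,12] treat the regime where $G(y)$ is proportional to $\mathbb P(A>y)$, and Ref. [12] also treats Poisson arrivals with $a=1$. These results do not cover the remaining cases, in which many non-exponential marks cooperate. Our proof has three steps.

First, we show that $G$ is locally exponential. Let $\theta(y)\in(0,\lambda)$ solve the Cramér–Lundberg equation [9] for the dynamics frozen at level $y$,

$$\langle e^{\theta A}\rangle\,\big\langle e^{-\theta y(e^{\gamma\tau}-1)}\big\rangle=1 .\tag{13}$$

SM I–II prove, for every gap law, that

$$G(y+t)\sim e^{-\theta(y)t}\,G(y)\quad\text{uniformly for }0\le t\le3\sqrt{y/\lambda}.\tag{14}$$

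This is the key estimate, and it replaces the memoryless property.

Second, the width $\sqrt y$ in (14) is the width of the region that dominates a high moment of $Y$. For the relevant $n$, and with $\theta=\theta(b)$, one therefore finds

$$\frac{b^n}{\langle Y^n\rangle}\approx\frac1{G(b)}\;e^{-\theta b}\frac{(\theta b)^n}{n!}.$$

The Poisson weights sum to one, so the unknown slope $\theta$ drops out and the series equals $1/G(b)$ asymptotically. SM III proves this with two-sided bounds. Related links between a weight and its reciprocal-moment series are known for analytic moment sequences [13].

Third, SM IV proves that $r\langle T_b\rangle\sim1/G(b)$ and that the limit law is exponential. This is the counterpart, for general marks, of the rare-event estimate of Refs. [6,7]. Equations (6)–(9) are derived in SM V, and Theorem 2 in SM VI.

***Physical interpretation.*** The following picture explains the exponents, but the proofs do not rely on it. Compare reaching $b$ with one mark and with two marks of comparable size. The exponential cost $e^{-\lambda b}$ is the same. By (2), the ways of sharing the height between two marks multiply the probability by a factor of order $(\lambda b)^a$. However, the second mark must arrive before the signal loses a height $1/\lambda$, which has probability of order $(\lambda b)^{-\kappa}$. Splitting is therefore favorable when $a>\kappa$.

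In that regime Eq. (13) gives $\lambda-\theta(y)\sim\lambda g^{1/a}(\lambda y)^{-\kappa/a}$. The marks of a successful burst have sizes of order $1/(\lambda-\theta)$, so the burst contains of order $(\lambda b)^{1-\kappa/a}$ impulses. Each contributes an amount of order one to $\ln F$, as in Eq. (7). The single-index approximation fails once $\lambda-\theta$ is large enough to be felt across the Poisson window $\sqrt b$, which happens at $\kappa=a/2$.

***Conclusion.*** We have obtained the sharp high-threshold FPT statistics of renewal shot noise for all gamma-like marks, and the exact finite-threshold law for all phase-type marks. Whether a crossing is caused by one impulse or by a burst is decided jointly by the gaps and the marks, through $\langle\tau^{-a}\rangle$.

Equation (3) is sharp in ratio, but we give no rate of convergence. The simplified forms in Eq. (7) for $\kappa\le a$ give only the leading term of $\ln F$. Bounded and heavy-tailed marks lie outside Theorem 1.

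---

# Supplementary Material

In Secs. I–V we choose units with $\lambda=\gamma=1$. The letter $K$ denotes positive constants that may change from line to line and do not depend on the level $y$ or $b$.

## I. THE STATIONARY EQUATIONS

### A. Notation and elementary bounds

The stationary value is $Y=\sum_{k\ge0}A_ke^{-t_k}$ with $t_0=0$. It is almost surely positive, and all its moments are finite by Minkowski's inequality. Write $Y=A+W$, where $W\overset d=e^{-\tau}Y$ is the value just before the impulse. Let $H(y)=\mathbb P(W>y)$ and $\eta=e^\tau-1>0$. Then $G(y)=\langle H(y-A)\rangle$ and, for $y\ge0$,

$$H(y)=\langle G(y+y\eta)\rangle=\langle H(y+y\eta-A)\rangle .\tag{S1}$$

We remove the exponential decay by setting, on the whole real line,

$$R(y)=e^yG(y),\quad Q(y)=e^yH(y),\quad \ell(y)=e^y\mathbb P(A>y),\quad\mu(dx)=e^x\mathbb P(W\in dx).$$

These satisfy $Q\le R$, $\mu((x,x+1])\le eQ(x)$, and

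$$R(y)=\int\ell(y-x)\,\mu(dx),\qquad Q(y)=\langle e^{-y\eta}R(y+y\eta)\rangle\quad(y\ge0),\tag{S2}$$

$$\mu((x,x'])=Q(x)-Q(x')+\int_x^{x'}Q(z)\,dz .\tag{S3}$$

We have $\ell(x)=e^x$ for $x<0$. For $x\ge0$, $\ell(x)$ lies between two constant multiples of $(1+x)^{a-1}$. Hence $\ell(x)\le K(1+t)\ell(x+t)$ for all real $x$ and $t\ge0$, and (S2) gives

$$R(y)\le K(1+t)\,R(y+t),\qquad t\ge0 .\tag{S4}$$

Let $\varphi(z)=\langle e^{zA}\rangle=1+z\int_0^\infty e^{(z-1)x}\ell(x)\,dx$. By (2), as $\delta\to0$ and $n\to\infty$,

$$\varphi(1-\delta)\sim C\delta^{-a},\qquad\frac{\varphi'(1-\delta)}{\varphi(1-\delta)}\sim\frac a\delta,\qquad\varphi_n\sim\frac{Cn^{a-1}}{\Gamma(a)} .\tag{S5}$$

We also have $\langle e^{zY}\rangle<\infty$ for $0<z<1$. Indeed, by (4) the partial sums $\Sigma_N=\sum_{n\le N}u_nz^n$ obey $\Sigma_N\le\varphi(z)(\Sigma_{n_0}+\hat w_{n_0}\Sigma_N)$, and we can choose $n_0$ with $\varphi(z)\hat w_{n_0}\le1/2$.

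### B. The local slope

Let $\omega(s)=\langle e^{-s\eta}\rangle$, which decreases to zero. By monotonicity and Jensen's inequality, for $\rho>-1$,

$$\omega((1+\rho)s)\ \text{ lies between }\ \omega(s)\ \text{ and }\ \omega(s)^{1+\rho}.\tag{S6}$$

This is the only regularity of the gap law that we need.

The function $z\mapsto\varphi(z)\omega(zy)$ is log-convex, equals 1 at $z=0$, and diverges at $z=1$. At fixed $z\in(0,1)$ it decreases to zero as $y\to\infty$. So for large $y$, Eq. (13) has a unique root $\theta(y)\in(0,1)$, which increases to 1. Put $\delta(y)=1-\theta(y)$. We claim that, for large $y$ and $y'\ge y$,

$$0\le\delta(y)-\delta(y')\le K\,\delta(y)\ln\frac1{\delta(y)}\;\frac{y'-y}y .\tag{S7}$$

Write $\theta,\theta'$ for the two roots, $\delta=1-\theta$, and $1+\rho=\theta'y'/(\theta y)$. Then $\rho\le2(y'-y)/y+2(\theta'-\theta)$. Convexity of $\ln\varphi$, (S5) and (S6) give

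$$\frac{a(\theta'-\theta)}{2\delta}\le\ln\frac{\varphi(\theta')}{\varphi(\theta)}=\ln\frac{\omega(\theta y)}{\omega(\theta'y')}\le\rho\ln\varphi(\theta).$$

Since $\ln\varphi(\theta)\sim a\ln(1/\delta)=o(1/\delta)$, the claim follows. In particular, if $\delta(y)\ge1/y$ and $|y'-y|=o(y/\ln y)$, then $\delta(y')\sim\delta(y)$.

## II. PROOF THAT THE TAIL IS LOCALLY EXPONENTIAL

### Step 1. An a priori bound

**Lemma 1.** *Fix $\beta\in(1/2,1)$ and let $\Lambda=\min(1/\delta(y),y^\beta)$. For large $y$ and all real $t$,*

$$R(y+t)\le Ke^{K|t|/\Lambda}R(y).\tag{S8}$$

*Moreover, $R(y+t)\sim R(y)$ whenever $t=o(\Lambda)$.*

*Proof.* Fix $\beta'\in(\beta,1)$ and a small $\epsilon>0$, to be chosen below. Put

$$D=\epsilon\Lambda,\qquad\psi(z)=e^{|z-y|/D},\qquad M=\sup_zR(z)/\psi(z).$$

The supremum is finite because $\langle e^{(1-1/D)Y}\rangle<\infty$. The constants $K_1,K_2$ below do not depend on $\epsilon$.

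Let $x\ge y-3y^{\beta'}$. By (S2), $Q(x)\le M\psi(x)\,\omega((1-1/D)x)$. Since $\theta_1=1-1/\Lambda\le\theta(y)$, we have $\omega(\theta_1y)\le1/\varphi(\theta_1)\le2\Lambda^{-a}/C$. Also $(1-1/D)x\ge(1-\rho)\theta_1y$ with $\rho=1/D+3y^{\beta'-1}$, and $\rho\ln\Lambda\to0$. So (S6) yields, for large $y$,

$$\mu((x,x+1])\le K_1\Lambda^{-a}M\psi(x).$$

Now let $z\ge y-y^{\beta'}$, and split the integral (S2) for $R(z)$ at $z_0=\min(z,y)-D$. For $z_0-1\le x\le z$ we have $\psi(x)\le e^4\psi(z)e^{-(z-x)/D}$. For $x>z$ we have $\psi(x)\le\psi(z)e^{(x-z)/2}$ and $\ell(z-x)=e^{z-x}$. Summing over unit intervals, and using $\sum_{j\ge0}(1+j)^{a-1}e^{-j/D}=O(D^a)$, gives

$$\int_{x>z_0}\ell(z-x)\,\mu(dx)\le K_2\,\epsilon^aM\psi(z).$$

The same summation over a shorter range gives

$$\int_{x>z-L}\ell(z-x)\,\mu(dx)\le K_2\,(L/\Lambda)^aM\psi(z),\qquad1\le L\le D.\tag{S9}$$

Choose $\epsilon$ with $K_2\epsilon^a\le1/2$.

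For $x\le z_0$, both $z-x$ and $y-x$ are at least $D$. Hence

$$\ell(z-x)\le K(1+|z-y|/D)^{|a-1|}\,\ell(y-x)\le K\psi(z)\,\ell(y-x).$$

Adding the two parts, $R(z)\le\psi(z)\,[KR(y)+M/2]$.

For the remaining points $z<y-y^{\beta'}$, (S4) gives $R(z)\le\psi(z)R(y)$, because $D\le y^\beta$. Thus $M\le KR(y)+M/2$. So $M\le KR(y)$, which is (S8).

Finally, if $t=o(\Lambda)$, choose $L$ with $1+|t|\ll L\ll\Lambda$. By (S9), the region $x>y-L$ contributes $o(R(y))$ to both $R(y)$ and $R(y+t)$. On $x\le y-L$, the ratio $\ell(y+t-x)/\ell(y-x)$ tends to 1 uniformly. ∎

### Step 2. The profile on the scale $1/\delta$

**Lemma 2.** *Fix $\beta\in(1/2,1)$ and let $y\to\infty$ subject to $\delta=\delta(y)\ge y^{-\beta}$. Then $Q(y)\sim R(y)/\varphi(\theta(y))$ and, locally uniformly in $\xi\in\mathbb R$,*

$$\frac{R(y+\xi/\delta)}{R(y)}\to e^\xi,\qquad\frac{Q(y+\xi/\delta)}{Q(y)}\to e^\xi .$$

*Proof.* Here $\Lambda=1/\delta$. Let $\langle\cdot\rangle_*$ be the average with weight $e^{-\theta y\eta}/\omega(\theta y)$, and put $\chi=\delta y\eta$. Since $\delta\ln\omega(\theta y)=-\delta\ln\varphi(\theta)\to0$, (S6) shows that for every real $k$,

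$$\langle e^{k\chi}\rangle_*=\frac{\omega((\theta-k\delta)y)}{\omega(\theta y)}\to1 .\tag{S10}$$

So $\chi\to0$ in probability, with bounded exponential moments. By (S2) and Lemma 1,

$$Q(y)=\omega(\theta y)\,\langle e^{-\chi}R(y+\chi/\delta)\rangle_*\sim\omega(\theta y)R(y).$$

This is the first claim.

By (S7), $\delta(y+\xi/\delta)\sim\delta$. Lemma 1 and the first claim therefore also apply at $y+\xi/\delta$, with a slightly larger $\beta$. The functions $\xi\mapsto R(y+\xi/\delta)/R(y)$ are thus locally bounded and asymptotically equicontinuous. Let $f\ge0$ be a locally uniform limit along a subsequence. It is continuous, $f(0)=1$, and

$$Q(y+\xi/\delta)=[f(\xi)+o(1)]\,\delta^aR(y)/C .$$

It remains to show that $f(\xi)=e^\xi$.

By (S3), in the variable $\xi'=\delta(x-y)$, the measure $C\delta^{1-a}\mu/R(y)$ converges on bounded intervals to $f(\xi')\,d\xi'$. Split the integral (S2) for $R(y+\xi/\delta)/R(y)$ into three parts.

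- The part $\xi'>\xi-h$ is $O(h^a)$, by (S9).
- The part $-\xi_0<\xi'\le\xi-h$ tends to $\Gamma(a)^{-1}\int_{-\xi_0}^{\xi-h}(\xi-\xi')^{a-1}f(\xi')\,d\xi'$, by (2).
- The part $\xi'\le-\xi_0$ is $1+O(|\xi|/\xi_0)+o(1)$ times its value at $\xi=0$, and that value lies in $[0,1]$.

Let $y\to\infty$, then $h\to0$, then $\xi_0\to\infty$. We obtain, for a constant $k_0\ge0$,

$$f=k_0+\mathcal J^af,\qquad\mathcal J^af(\xi)=\frac1{\Gamma(a)}\int_{-\infty}^\xi(\xi-\xi')^{a-1}f(\xi')\,d\xi' .$$

If $k_0>0$, then $f\ge k_0$ and the integral diverges. So $k_0=0$, and $f=\mathcal J^{na}f$ for every $n$. Hence $f$ is smooth and all its derivatives are nonnegative.

By Bernstein's theorem [14], such a function equals $\int_{[0,\infty)}e^{s\xi}\nu(ds)$ for a unique positive measure $\nu$. Since $\mathcal J^ae^{s\xi}=s^{-a}e^{s\xi}$, the measure $\nu$ is concentrated at $s=1$. Thus $f(\xi)=e^\xi$. ∎

### Step 3. Extension to the scale $\sqrt y$

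We now prove (14). Write $\theta=\theta(y)$ and $\delta=\delta(y)$. It suffices to treat sequences $y\to\infty$ along which $\delta\sqrt y$ either tends to zero or stays bounded away from zero.

In the first case $\sqrt y=o(\Lambda)$. Lemma 1 gives $R(y+t)\sim R(y)$, and $e^{\delta t}\to1$, so (14) holds.

In the second case, Lemma 2 applies throughout $[y/2,\,y+4\sqrt y]$ with $\beta=2/3$. We cannot simply iterate it, because the errors could accumulate over $\delta\sqrt y$ steps. Instead we use it only as boundary data for two random walks.

*Bound below the level $y$.* We first show that

$$Q(y-x)\le Ke^{-\delta x/5}\,Q(y),\qquad x\ge0.\tag{S11}$$

For $z\in[y/2,y]$, a step $z\to z-1/\delta(z)$ has length at most $1/\delta$. By Lemma 2 it multiplies $Q$ by at most $e^{-1/2}$, and a partial step multiplies $Q$ by at most 2. So $Q(y-x)\le Ke^{-\delta x/2}Q(y)$ for $x\le y/2$.

For $y/2\le x\le y$, (S4) and Lemma 2 give

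$$Q(y-x)\le KyR(y/2)\le Ky^{1+a}Q(y/2)\le Ky^{1+a}e^{-\delta y/4}Q(y)\le e^{-\delta y/5}Q(y).$$

For $x>y$, use $Q(y-x)=e^{y-x}Q(0)$. This proves (S11).

*The two walks.* Let $y_*$ be either $y$ or $y+4\sqrt y$, and put $\theta_*=\theta(y_*)$. By (S7), $\delta(y_*)\sim\delta$ and $(\theta_*-\theta)\sqrt y\to0$. Let $Z_n$ start at $y+t$, with $0\le t\le3\sqrt y$, and have i.i.d. increments $y_*\eta-A$. Let $\sigma$ be the first time that $Z_n<y$.

Define $\mathbb P_*$ by weighting each step with $e^{\theta_*(A-y_*\eta)}$. This is a probability measure by (13). By (S5) and (S10), the rescaled downward step $\Delta=\delta(A-y_*\eta)$ satisfies

$$\langle e^{k\Delta}\rangle_*\to(1-k)^{-a}\qquad\text{for every }k<1.\tag{S12}$$

Taking $k=-1$ shows that $\sigma<\infty$ almost surely under $\mathbb P_*$. It also shows that the expected number of visits of $\delta Z_n$ to any unit interval is at most $e\sum_n\langle e^{-\Delta}\rangle_*^n\le K$. The undershoot $U=\delta(y-Z_\sigma)$ therefore obeys, uniformly in $t$,

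$$\mathbb P_*(U>x)\le K\sum_{j\ge0}\mathbb P_*(\Delta>x+j)\le Ke^{-9x/10}.$$

Put $H_*(z)=e^{\theta_*z}H(z)$. By Lemma 2, $H_*(Z_\sigma)/H_*(y)\to1$ uniformly for bounded $U$. By (S11), this ratio is at most $Ke^{4U/5}$. Hence it tends to 1 in $L^1(\mathbb P_*)$, uniformly in $t$. Undoing the change of measure, for any event $E$ determined by the walk up to time $\sigma$,

$$\begin{aligned}\langle H(Z_\sigma);E,\ \sigma<\infty\rangle&=e^{-\theta_*(y+t)}\langle H_*(Z_\sigma);E\rangle_*\\&=e^{-\theta t}H(y)\,[\mathbb P_*(E)+o(1)].\end{aligned}\tag{S13}$$

*Upper bound.* Take $y_*=y$. Since $H$ is nonincreasing, (S1) gives $H(z)\le\langle H(z+y\eta-A)\rangle$ for $z\ge y$. So $H(Z_{n\wedge\sigma})$ is a bounded submartingale under the original measure. Under that measure the walk drifts to $+\infty$, by (13) and Jensen's inequality, and $H(+\infty)=0$. Therefore

$$H(y+t)\le\langle H(Z_\sigma);\sigma<\infty\rangle=e^{-\theta t}H(y)[1+o(1)].$$

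*Lower bound.* Take $y_*=y+4\sqrt y$. Now $H(z)\ge\langle H(z+y_*\eta-A)\rangle$ for $y\le z\le y_*$. Stop the resulting supermartingale when the walk leaves $[y,y_*]$. This gives $H(y+t)\ge\langle H(Z_\sigma);E,\sigma<\infty\rangle$, where $E$ is the event that the walk does not exceed $y_*$ before $\sigma$.

By (S12), for each fixed $k>0$ and large $y$, $e^{k\delta Z_n}$ is a $\mathbb P_*$-supermartingale. Hence $1-\mathbb P_*(E)\le e^{-k\delta\sqrt y}$. As $k$ is arbitrary and $\delta\sqrt y$ is bounded below, $\mathbb P_*(E)\to1$. Equation (S13) now gives the matching lower bound.

Thus $H(y+t)\sim e^{-\theta t}H(y)$. By Lemma 2, $G(y+t)/H(y+t)\sim\varphi(\theta(y+t))\sim\varphi(\theta)$ uniformly in $t$. This proves (14). ∎

## III. FROM THE TAIL TO THE RECIPROCAL MOMENTS

Let $V=-\ln G$ and $\theta=\theta(b)$. By (14), $V(y+1)-V(y)\to1$, so $V(y)\sim y$.

Consider the grid $b+j\sqrt b$, $j\in\mathbb Z$, covering $[b/2,2b]$. By (14), the second differences of $V$ on this grid are uniformly $o(1)$. Also, $V$ is within $o(1)$ of its linear interpolation, and $V(b+\sqrt b)-V(b)=\theta\sqrt b+o(1)$. Summing twice gives

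$$|V(y)-V(b)-\theta(y-b)|\le o(1)\,[1+(y-b)^2/b],\qquad b/2\le y\le2b .$$

For all other $y>0$, the left side is $o(1)|y-b|$, because $V(y)\sim y$ and $\theta\to1$.

The function $I_b(y)=y-b-b\ln(y/b)$ is at least a constant times $\min\{(y-b)^2/b,\,|y-b|\}$. So for each $\epsilon>0$ and large $b$,

$$|V(y)-V(b)-\theta(y-b)|\le\epsilon\,[1+I_b(y)]\qquad\text{for all }y>0.\tag{S14}$$

Equivalently, $G(y)/G(b)$ lies between the two functions $e^{\mp\epsilon}(y/b)^{\pm\epsilon b}e^{-(\theta\pm\epsilon)(y-b)}$.

Insert these bounds into $\langle Y^n\rangle=n\int_0^\infty y^{n-1}G(y)\,dy$. Both integrals are Gamma functions. With $\pi_p(x)=e^{-p}p^x/\Gamma(x+1)$, the result is

$$e^{-\epsilon}\,\frac{n-\epsilon b}n\,\pi_{(\theta-\epsilon)b}(n-\epsilon b)\ \le\ \frac{G(b)\,b^n}{\langle Y^n\rangle}\ \le\ e^{\epsilon}\,\frac{n+\epsilon b}n\,\pi_{(\theta+\epsilon)b}(n+\epsilon b).\tag{S15}$$

The lower bound holds for $n>\epsilon b$ and the upper bound for $n\ge1$. The term $n=0$ is negligible.

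By Stirling's formula, as $p\to\infty$ the weights $\pi_p$ on any unit-spaced lattice in $[0,\infty)$ have total mass tending to 1 and maximum $\sim(2\pi p)^{-1/2}$. Their mass outside $|x-p|\le p^{2/3}$ is smaller than any power of $1/p$. Both sides of (S15) are therefore concentrated at $n\sim\theta b\sim b$, where the fractions $(n\pm\epsilon b)/n$ tend to $1\pm\epsilon$. Letting $b\to\infty$ and then $\epsilon\to0$ gives

$$\sum_{n\ge0}\frac{b^n}{\langle Y^n\rangle}\sim\sqrt{2\pi b}\,\max_n\frac{b^n}{\langle Y^n\rangle}\sim\frac1{G(b)} .\tag{S16}$$

## IV. THE RARE-EVENT ESTIMATE AND THE EXPONENTIAL LAW

### A. Start from zero

Let $Y_n$ be the signal just after impulse $n$ when $X(0)=0$, and let $N_b=\min\{n:Y_n>b\}$. Starting from $y$ instead gives the values $Y_n+ye^{-t_n}$. In particular $Y\overset d=Y_n+Y'e^{-t_n}$, where $Y'$ is an independent copy of $Y$, and so $\mathbb P(Y_n>x)\le G(x)$.

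By (14), we have $G(b)=e^{-b+o(b)}$, $G(b\pm1/b)\sim G(b)$, and $G(b+\sqrt b)=o(G(b))$. For $n\ge b^2$, Markov's inequality then gives

$$\mathbb P(b<Y_n\le b+\sqrt b)\ge G(b+1/b)-b\,\hat w_1^{\,n}\langle Y\rangle-G(b+\sqrt b)=[1-o(1)]\,G(b).$$

Put $m=\lceil b^3\rceil$, fix $h>0$, and start the chain from any $y\le b+\sqrt b$. If the first gap is at least $h$, then $ye^{-t_n}\le e^{-h/2}b$ for all $n\ge1$ and large $b$. So the probability of exceeding $b$ within $m$ steps is at most

$$\mathbb P(\tau<h)+m\,G\big((1-e^{-h/2})b\big).$$

The second term tends to zero and $h$ is arbitrary. Hence this probability is $o(1)$, uniformly in $y$.

Decompose the event $\{N_b\le m\}$ according to the last exceedance among the first $m$ steps, and keep only the steps $n\ge b^2$. The two estimates above give

$$\mathbb P(N_b\le m)\ge[1-o(1)]\,m\,G(b).$$

Resetting the signal to zero after each block of $m$ steps can only delay the crossing. Hence $\mathbb P(N_b>km)\le[1-\mathbb P(N_b\le m)]^k$. Since $mG(b)\to0$, the variables $G(b)N_b$ are uniformly integrable, and

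$$\limsup_{b\to\infty}\mathbb P(G(b)N_b>t)\le e^{-t}.$$

For the opposite direction we use Kac's lemma [15]. It states that the stationary chain, conditioned to start in $(b,\infty)$, has mean return time $1/G(b)$ to that set. By monotonicity in the starting point, this return time is stochastically smaller than $N_b$. Thus $G(b)\langle N_b\rangle\ge1$.

Every limit law of $G(b)N_b$ therefore has tail at most $e^{-t}$ and mean at least 1. It must be the unit exponential law, and the means converge to 1.

### B. General start and physical time

Let $N'\le N_b$ be the crossing index from $X(0)\le(1-\varepsilon)b$, with the same gaps and marks. With probability at least $1-b^2G(\varepsilon b)-b^2\hat w_1^{\lfloor b^2\rfloor}$, which tends to 1, two things hold:

- No crossing occurs at any step $n\le b^2$.
- $X(0)e^{-t_n}\le1/b$ for all $n>b^2$.

On this event $N'\ge N_{b-1/b}$. Since $G(b-1/b)\sim G(b)$, the variable $G(b)N'$ also converges to the unit exponential law, together with its mean.

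The signal increases only at impulses, so $T_b=t_{N'}$. Wald's identity gives $r\langle T_b\rangle=\langle N'\rangle\sim1/G(b)$. The law of large numbers gives $rT_b/N'\to1$ in probability. Together with (S16), this proves Theorem 1. ∎

## V. THE SCALING REGIMES

Equation (3) reads $r\langle T_b\rangle\sim e^b\langle1/u_{\mathcal N}\rangle$, with $\mathcal N$ a Poisson variable of mean $b$. Since $u_n\ge\varphi_n$, we have $1/u_n\le K(1+n)$. The values $|\mathcal N-b|>\epsilon b$ thus contribute an amount exponentially small in $b$. To prove (6) and (7), it therefore suffices to establish the same asymptotics with $u_n/\varphi_n$ in place of $F$ and $n$ in place of $b$.

### A. Proof of Eq. (6)

The sum $\sum_n\hat w_n\varphi_n$ is finite exactly when $\langle\tau^{-a}\rangle<\infty$. Indeed, $\sum_{n\ge1}n^{a-1}e^{-n\tau}$ is of order $\tau^{-a}$ for $\tau\le1$ and bounded for $\tau>1$. With $q_n=u_n/\varphi_n\ge1$, Eq. (4) becomes

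$$(1-\hat w_n)\,q_n=\sum_{j<n}\frac{\varphi_{n-j}}{\varphi_n}\,\hat w_j\varphi_j\,q_j .$$

The ratio $\varphi_{n-j}/\varphi_n$ tends to 1 at fixed $j$. If $\sum_n\hat w_n\varphi_n=\infty$, Fatou's lemma gives $q_n\to\infty$.

If the sum is finite, then $n^a\hat w_n\to0$, because $\hat w_n$ is decreasing. The coefficients of $q_j$ with $j>n/2$ add up to $O(n^a\hat w_{\lfloor n/2\rfloor})\to0$. Those with $j\le n/2$ are bounded by the summable sequence $K\hat w_j\varphi_j$. Thus $q_n\le K+\frac12\max_{j<n}q_j$ for large $n$, so $q_n$ is bounded. Dominated convergence then gives $q_n\to\sum_j\hat w_ju_j=B$.

### B. Proof of Eq. (7)

The case $\kappa>a$ is contained in (6). In general, the Abelian theorem for Laplace transforms [14] gives $\hat w_n\sim(g/C)n^{-\kappa}$. For a positive trial sequence $v_n$, define

$$\rho_n=\frac{\sum_{j<n}\varphi_{n-j}\hat w_jv_j}{(1-\hat w_n)\,v_n}.$$

Induction on (4) shows that $u_n\le Kv_n$ if $\lim\rho_n<1$, and that $u_n\ge v_n/K$ if $\lim\rho_n>1$.

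For $\kappa=a$, take $v_n=(n+1)^{z-1}$ with $z>a$. The sum is a Riemann sum, and

$$\rho_n\to\frac g{\Gamma(a)}\int_0^1(1-x)^{a-1}x^{z-a-1}\,dx=\frac{g\,\Gamma(z-a)}{\Gamma(z)} .$$

This limit decreases strictly from $\infty$ to 0 as $z$ increases. So (8) has a unique root $\zeta$. Taking $z$ on either side of it gives $u_n=n^{\zeta-1+o(1)}$.

For $\kappa<a$, put $p=\kappa/a$ and take $v_n=\exp[z\,n^{1-p}/(1-p)]$ with $z>0$. By concavity, $v_{n-i}/v_n\le e^{-zin^{-p}}$, with asymptotic equality for $i=O(n^p)$. The terms $j\le n/2$ are smaller than any power of $1/n$. For the other terms $\hat w_j\le K\hat w_n$, so dominated convergence gives

$$\rho_n\sim\hat w_n\sum_{i\ge1}\varphi_i\,e^{-zin^{-p}}\sim\frac gC\,n^{-\kappa}\cdot C(zn^{-p})^{-a}=\frac g{z^a}.$$

Taking $z$ on either side of $g^{1/a}$ gives $\ln u_n\sim g^{1/a}n^{1-p}/(1-p)$.

### C. Proof of Eq. (9)

Since $\eta\sim\tau$ for small $\tau$, we have $\omega(s)\sim(g/C)s^{-\kappa}$. Equations (13) and (S5) then give $\delta(n)\sim g^{1/a}n^{-\kappa/a}$. The limit $d=\lim\delta(n)\sqrt n$ is thus $0$, $g^{1/a}$ or $\infty$ in the three cases of (9).

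We have $u_n=\int_0^\infty R(y)\,y^{n-1}e^{-y}dy/\Gamma(n)$, and the weight is proportional to $e^{-I_n(y)}/y$. Put $y=n+z\sqrt n$, so that the weight tends to the standard Gaussian density in $z$. By (S14) with $b=n$,

$$\Big|\ln\frac{R(y)}{R(n)}-\delta(n)\sqrt n\,z\Big|\le\epsilon\,[1+I_n(y)].$$

For $d<\infty$, dominated convergence gives $u_n/R(n)\to e^{d^2/2}$. For $d=\infty$, Fatou's lemma gives $u_n/R(n)\to\infty$. Since $r\langle T_n\rangle\sim e^n/R(n)$, Eq. (9) follows.

## VI. EXACT SOLUTION FOR PHASE-TYPE MARKS

We restore general units. The auxiliary function below is a vector, Laplace-transformed version of the one used for the mean in Ref. [7].

Let $L(y)=\langle e^{-sT_b}\rangle$ for $X(0)=y\le b$. For $0\le z\le b$, define

$$\mathbf U(z)=\int_z^be^{\mathbf S(x-z)}\mathbf v\,L(x)\,dx+e^{\mathbf S(b-z)}\mathbf 1 .$$

The mark density is $\boldsymbol\alpha e^{\mathbf Sx}\mathbf v$. Conditioning on the first gap and the first mark therefore gives

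$$L(y)=\boldsymbol\alpha\,\big\langle e^{-s\tau}\,\mathbf U(ye^{-\gamma\tau})\big\rangle .\tag{S17}$$

Since $|L|\le1$, $\mathbf U$ is continuous, and hence so is $L$. Differentiating the definition of $\mathbf U$ gives

$$\mathbf U'(z)=-\mathbf S\mathbf U(z)-\mathbf v\boldsymbol\alpha\,\big\langle e^{-s\tau}\,\mathbf U(ze^{-\gamma\tau})\big\rangle,\qquad\mathbf U(b)=\mathbf 1 .\tag{S18}$$

The right side involves $\mathbf U$ only on $[0,z]$. By Gronwall's inequality, a solution is determined by $\mathbf U(0)$.

A power series $\sum_n\mathbf U_nz^n$ solves the equation when $(n+1)\mathbf U_{n+1}=\mathbf K_n\mathbf U_n$. It converges for all $z$ because the $\mathbf K_n$ are bounded. Hence $\mathbf U(z)=\boldsymbol\Phi_s(z)\mathbf U(0)$.

To prove invertibility, suppose that $\boldsymbol\Phi_s(b)\mathbf c=0$. Put $\mathbf U_{\mathbf c}(z)=\boldsymbol\Phi_s(z)\mathbf c$, and define $L_{\mathbf c}$ from it by (S17). Then $\mathbf U_{\mathbf c}'=-\mathbf S\mathbf U_{\mathbf c}-\mathbf vL_{\mathbf c}$ and $\mathbf U_{\mathbf c}(b)=0$, so

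$$\mathbf U_{\mathbf c}(z)=\int_z^be^{\mathbf S(x-z)}\mathbf v\,L_{\mathbf c}(x)\,dx .$$

Inserting this into (S17) gives $\sup_{[0,b]}|L_{\mathbf c}|\le\mathbb P(A\le b)\sup_{[0,b]}|L_{\mathbf c}|$. Since $\mathbb P(A\le b)<1$, we get $L_{\mathbf c}=0$, then $\mathbf U_{\mathbf c}=0$, and so $\mathbf c=0$.

Thus $\mathbf U(0)=\boldsymbol\Phi_s(b)^{-1}\mathbf 1$. Substituting the series into (S17) gives Eq. (10).

For the mean, let $\mathbf J_s=\sum_{n\ge1}(b^n/n!)\,\mathbf K_{n-1}\cdots\mathbf K_1$. Since $\mathbf K_0\mathbf 1=[1-\hat w(s)]\mathbf v$, we have $\boldsymbol\Phi_s(b)\mathbf 1=\mathbf 1+[1-\hat w(s)]\mathbf J_s\mathbf v$. Combining this with $L(0)=\hat w(s)\,\boldsymbol\alpha\boldsymbol\Phi_s(b)^{-1}\mathbf 1$ gives

$$\frac{1-L(0)}s=\frac{1-\hat w(s)}s\,\Big[1+\hat w(s)\,\boldsymbol\alpha\,\boldsymbol\Phi_s(b)^{-1}\mathbf J_s\mathbf v\Big].$$

Letting $s\downarrow0$ gives Eq. (11) and completes the proof of Theorem 2. ∎
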